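\documentclass[11pt,a4paper,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{trace}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\title{Simultaneous autoregression for spatial counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\sffamily\Large\bfseries Abstract\end{center}

We consider count autoregressions in which each site depends on simultaneous counts in all directions. For this multilateral INAR model, existence, the form of the likelihood and identifiability have been open. We construct the process and show that its likelihood on any finite network is a product of convolution probabilities times one determinant. With Poisson innovations, we find all non-identifiable parameters of the lattice model. We then prove that maximum likelihood from a single realisation is asymptotically normal and efficient, whereas the product without the determinant gives an inconsistent estimator.

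{\small\textbf{\textit{Keywords---}} branching process, count random field, identifiability, INAR, local asymptotic normality, thinning}

\section{Introduction}

Counts observed once at many locations, such as trees in plots, infections in districts or burglaries in city blocks, tend to be positively dependent. There is rarely an order in which one location influences the next. For continuous data the usual tool is the simultaneous autoregression $\bm Y=\bm B\bm Y+\bm\varepsilon$ of Whittle (1954). Its likelihood is a product of sitewise densities times the Jacobian $\det(\bm I-\bm B)$ (Ord, 1975), and Lee (2004) provides asymptotic theory for general weight matrices.

A counterpart for counts has proved hard to find; see the review by Glaser (2017). The auto-Poisson model of Besag (1974) permits only negative interaction, unless the counts are truncated (Kaiser and Cressie, 1997). Ghodsi et al.\ (2012) replace multiplication by thinning in a unilateral integer-valued autoregression (INAR), where the sites are ordered and the likelihood factorises. Glaser et al.\ (2022) and Karlis et al.\ (2024) let each count depend on neighbours on all sides. Lu and Sun (2025) show that such specifications, read as full conditional distributions, are compatible only in exceptional cases. The survey of Silbernagel and Wei\ss{} (2026, Section~4) records what remains open for the multilateral INAR model. There is no existence proof, and simulation relies on a Gibbs sampler. It is unknown whether the likelihood has a closed form or must be replaced by a pseudo-likelihood. Conditions for identifiability are also missing.

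We answer these questions by reading the model, as in the Gaussian case, as a system of simultaneous equations with independent noise. Its least solution is the total population of a multitype branching process. The law of such a population is known to involve a determinant (Good, 1960), and Chaumont and Liu (2016) give its joint law with the numbers of births between types. Our likelihood formula is a consequence of their result, and we include a short direct proof. Our main contributions are the classification of identifiable parameters and the estimation theory. The difficulty for the latter is that there is only one observation, with as many types as sites, and that the determinant depends on all the data.

Section~\ref{sec:meth} treats existence, the likelihood and identifiability. Section~\ref{sec:est} treats estimation on finite networks and from a window of the stationary field. Section~\ref{sec:sum} concludes, and all proofs are given in the Supplementary Material.

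\subsection*{Notations}
We write $\bm e_i$ for the unit vectors and $|\cdot|$ for the Euclidean norm. For a matrix, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the largest absolute column sum and row sum. A function of a count vector is called $M$-Lipschitz if it has Lipschitz constant $M$ for the $\ell^1$-norm. Gradients are taken in the parameter $\bm\theta$.

\section{Methodology}\label{sec:meth}

\subsection{Assumptions}
Let $V$ be a finite or countable set of sites. Let $\bm B=(b_{ij})$ be a non-negative matrix with zero diagonal and finitely many non-zero entries in each row and column. We are given mutually independent counts $\varepsilon_i$ and $\xi_{ij,k}$, $k\ge1$. The innovation $\varepsilon_i$ has mean $\delta_i>0$. The counting variables $\xi_{ij,1},\xi_{ij,2},\dots$ are identically distributed with mean $b_{ij}$. Put $b_{ij}\circ y=\sum_{k=1}^{y}\xi_{ij,k}$. This is \emph{binomial thinning} if the counting variables are Bernoulli, and \emph{Poisson thinning} if they are Poisson. The model is
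\begin{equation}\label{model}
Y_i=S_i(\bm Y),\quad i\in V,\qquad\text{where}\qquad S_i(\bm y)=\sum_{j}b_{ij}\circ y_j+\varepsilon_i .
\end{equation}
In the \emph{lattice model}, $V=\mathbb Z^d$, all laws are shift invariant, $\delta_i=\delta$ and $b_{ij}=\alpha_{i-j}$. We then put $\alpha_\bullet=\sum_h\alpha_h$. The equation of Karlis et al.\ (2024) is the case $d=2$ with binomial thinning and the eight nearest lags.

\subsection{Existence and Simulation}
Equation \eqref{model} can have several solutions. For two sites with $\varepsilon_1=\varepsilon_2=0$ and $\xi_{12,1}=\xi_{21,1}=1$, both $(0,0)$ and $(1,1)$ solve it. Only one solution has the mean expected of an autoregression. Let $\bm R=\sum_{t\ge0}\bm B^t$ and $\bm\mu=\bm R\bm\delta$.

\begin{theorem}\label{th:ex}
If $\bm\mu$ has an infinite entry, then \eqref{model} has no solution with finite means. Otherwise the iteration $\bm Y^{[0]}=\bm 0$, $\bm Y^{[t+1]}=\bm S(\bm Y^{[t]})$ increases almost surely to a solution $\bm Y$ with mean $\bm\mu$. It is the least solution, and the only one with this mean. In the lattice model, $\bm\mu$ is finite if and only if $\alpha_\bullet<1$, and $\bm Y$ is then strictly stationary and ergodic.
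\end{theorem}

From now on $\bm\mu$ is finite and $\bm Y$ denotes this solution. It counts the individuals in the following population. There are $\varepsilon_j$ founders at site $j$, and each individual at $j$ independently has a number of children at $i$ distributed as $\xi_{ij,1}$. A founder together with its descendants is called a \emph{family}.

For finite $V$ the iteration stops and returns an exact draw. In the lattice model, $\bm Y^{[t]}$ differs from $\bm Y$ on a given set of $n$ sites with probability at most $n\delta\alpha_\bullet^t/(1-\alpha_\bullet)$. In both cases, if the innovations and counting variables have finite variances,
\begin{equation}\label{cov}
\Cov(\bm Y)=\bm R\,\diag\Big(\Var\varepsilon_i+\sum_j\mu_j\Var\xi_{ij,1}\Big)\bm R',\qquad
\Cov(Y_j,\varepsilon_i)=R_{ji}\Var\varepsilon_i .
\end{equation}
This is the covariance structure of a simultaneous autoregression. The second formula shows that a non-degenerate innovation is correlated with the neighbours it feeds. Hence the independence between innovations and neighbouring counts that is used in unilateral models cannot be imposed here.

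\subsection{The Likelihood Function}
Let $V=\{1,\dots,n\}$. For $\bm y\in\mathbb N_0^n$ put $\pi_i(k)=\P(S_i(\bm y)=k)$ and
\[
Q_{ij}(\bm y)=\frac{1}{y_i}\,\E\big[\,b_{ij}\circ y_j\,\big|\,S_i(\bm y)=y_i\,\big].
\]
Row $i$ is set to zero if $y_i=0$ or $\pi_i(y_i)=0$.

\begin{theorem}\label{th:lik}
For arbitrary laws of the innovations and counting variables,
\begin{equation}\label{lik}
\P(\bm Y=\bm y)=q(\bm y)\,\det\big(\bm I-\bm Q(\bm y)\big),\qquad q(\bm y)=\prod_{i=1}^n\pi_i(y_i).
\end{equation}
\end{theorem}

The determinant plays the part of the Jacobian, and it equals one for unilateral models. The matrix $\bm Q$ is at least as sparse as $\bm B$. For binomial and Poisson thinning,
\begin{equation}\label{Q}
Q_{ij}(\bm y)=\frac{b_{ij}\,y_j\,\pi_i^{(j)}(y_i-1)}{y_i\,\pi_i(y_i)} .
\end{equation}
Here $\pi_i^{(j)}$ is the law of $S_i(\bm y-\bm e_j)$ in the binomial case, and $\pi_i^{(j)}=\pi_i$ in the Poisson case. If both the thinning and the innovations are Poisson, \eqref{lik} becomes
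\begin{equation}\label{poi}
\P(\bm Y=\bm y)=\det\Big(\bm I-\Big(\frac{b_{ij}y_j}{\lambda_i}\Big)_{i,j}\Big)\prod_{i=1}^n e^{-\lambda_i}\frac{\lambda_i^{y_i}}{y_i!},\qquad \bm\lambda=\bm\delta+\bm B\bm y .
\end{equation}

\begin{proposition}\label{pr:conc}
If $\bm B=\rho\bm W$ for a fixed, not necessarily symmetric matrix $\bm W$, then the logarithm of \eqref{poi} is jointly concave in $(\bm\delta,\rho)$.
\end{proposition}

So with one weight matrix and $\bm\delta$ linear in covariates, fitting \eqref{poi} is a convex problem. The inequality behind this is closely related to the theorem of Br\"and\'en and Huh (2020) on M-matrices.

\subsection{A Note on Identifiability}
Silbernagel and Wei\ss{} (2026) report one obstruction, pointed out by a reviewer: the Poisson INAR(1) time series is reversible, so a single lag cannot be told from its opposite. With Poisson innovations there is no other.

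\begin{theorem}\label{th:id}
Consider the lattice model with Poisson innovations, any finite set of lags and $\alpha_\bullet<1$.
\begin{enumerate}
\item[(i)] With Poisson thinning, the law of $\bm Y$ determines $(\delta,\bm\alpha)$.
\item[(ii)] With binomial thinning, two distinct parameters $(\delta,\bm\alpha)$ and $(\tilde\delta,\tilde{\bm\alpha})$ give the same law if and only if $\delta=\tilde\delta$ and, for some lag $h$, the only non-zero coefficients are $\alpha_h=\tilde\alpha_{-h}$.
\end{enumerate}
\end{theorem}

In contrast, a Gaussian lattice autoregression always has the same law as its reflection $h\mapsto-h$.

\section{Model Estimation and Inference}\label{sec:est}
In this section the innovations are Poisson and the thinning is binomial or Poisson. We parameterise
\[
\bm B=\sum_{l=1}^L\rho_l\bm W^{(l)},\qquad \delta_i=\psi(\bm x_i'\bm\beta),\qquad\bm\theta=(\bm\beta',\bm\rho')' .
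\]
The link $\psi$ is the exponential function or the identity, and the $\bm x_i$ are non-random covariates. Combinations of known neighbourhood matrices go back to Pfeifer and Deutsch (1980), and Maletz et al.\ (2024) use them for time-lagged counts.

Put $\bar w_{ij}=\sum_l w^{(l)}_{ij}$. Sites $i,j$ are \emph{neighbours} if $\bar w_{ij}+\bar w_{ji}>0$, and \emph{mutual neighbours} if $\bar w_{ij}\bar w_{ji}>0$. For Poisson thinning let $V^*=V$. For binomial thinning let $V^*$ consist of the sites $i$ with the following property: for each mutual neighbour $j$ of $i$, some third site is a mutual neighbour of one of $i,j$ and is not a neighbour of the other.

\subsection{Maximum Likelihood Estimation}
We observe one vector $\bm Y$ on $n$ sites and let $n\to\infty$. The network and the covariates may change with $n$. The set $\Theta$, the true value $\bm\theta_0$ and the constants $K$ and $r<1$ below do not.
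\begin{enumerate}
\item[(A1)] The $\bm W^{(l)}$ are non-negative with zero diagonal, $\|\bm W^{(l)}\|_\infty\le1$, $\|\bm W^{(l)}\|_1\le K$ and $|\bm x_i|\le K$.
\item[(A2)] $\Theta$ is compact and convex, with $\bm\theta_0$ in its interior. On $\Theta$ we have $\rho_l\ge0$, $\sum_l\rho_l\le r$, $\delta_i\ge1/K$ and $\|(\bm I-\bm B)^{-1}\|_1\le K$.
\item[(A3)] At least one of the following holds.
\begin{enumerate}
\item[(a)] With $\bm\mu_0=\bm\mu(\bm\theta_0)$, we have $|\bm\delta(\bm\theta)+\bm B(\bm\theta)\bm\mu_0-\bm\mu_0|^2\ge n|\bm\theta-\bm\theta_0|^2/K$ on $\Theta$.
\item[(b)] Each site has at most $K$ neighbours, all non-zero weights are at least $1/K$, and for all real vectors $\bm\beta,\bm\rho$,
\[
\sum_{i\in V^*}\Big\{(\bm x_i'\bm\beta)^2+\sum_j\Big(\sum_l\rho_lw^{(l)}_{ij}\Big)^2\Big\}\ge \frac nK\big(|\bm\beta|^2+|\bm\rho|^2\big).
\]
\end{enumerate}
\end{enumerate}
The norm bounds are those customary in the continuous case (Lee, 2004). Condition (a) asks for informative covariates and allows dense networks. Condition (b) asks only for linear independence on $V^*$ and needs no covariate beyond an intercept. No geometric structure is assumed, and $r$ may be arbitrarily close to one.

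Let $\ell(\bm\theta)=\ell(\bm\theta;\bm Y)$ be the logarithm of \eqref{lik}, let $\hat{\bm\theta}$ be any maximiser over $\Theta$, and let $\bm J_n=\Cov\nabla\ell(\bm\theta_0)$.

\begin{theorem}\label{th:mle}
Under (A1)--(A3), the eigenvalues of $\bm J_n/n$ are bounded away from $0$ and $\infty$, and $\bm Z_n=\bm J_n^{-1/2}\nabla\ell(\bm\theta_0)$ converges in law to $\mathcal N(\bm0,\bm I)$. For every $\bm u$,
\begin{equation}\label{lan}
\ell(\bm\theta_0+\bm J_n^{-1/2}\bm u)-\ell(\bm\theta_0)=\bm u'\bm Z_n-\tfrac12|\bm u|^2+o_P(1).
\end{equation}
Moreover, $\bm J_n^{1/2}(\hat{\bm\theta}-\bm\theta_0)=\bm Z_n+o_P(1)$ and $-\nabla^2\ell(\hat{\bm\theta})=\bm J_n+o_P(n)$.
\end{theorem}

The model is thus locally asymptotically normal, and $\hat{\bm\theta}$ is efficient in the sense of the H\'ajek--Le Cam convolution theorem (Le Cam and Yang, 2000). Wald tests based on the observed information have their usual chi-square limits at interior points. This includes tests for equal dependence in opposite directions.

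\subsection{Pseudo-Likelihood Estimation}
The product $q$ is the likelihood of a unilateral model, and it is the obvious pseudo-likelihood for a multilateral one. It does not lead to valid inference for \eqref{model}.

\begin{proposition}\label{pr:pseudo}
Assume (A1), (A2) and (A3)(b). Suppose that the first covariate equals one and that there are at least $n/K$ pairs of mutual neighbours. Then no sequence of maximisers of $q(\bm Y)$ over $\Theta$ is consistent.
\end{proposition}

\subsection{Windows of a Stationary Field}
Now let the stationary lattice model on $\mathbb Z^2$ be observed on a square $V$ with $n$ sites. Let the set of lags $H$ be finite and symmetric, as for rook, bishop and queen neighbourhoods. Let $\Theta$ be a compact convex set of values $(\delta,(\alpha_h)_{h\in H})$ with $\delta>0$, $\alpha_h\ge0$ and $\alpha_\bullet<1$, containing $\bm\theta_0$ in its interior. Formula \eqref{lik} ignores the unobserved sites. In the plane such edge effects can be as large as the standard error (Guyon, 1982), so we correct for them.

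Measure distances in the maximum norm, let $k_H$ be the length of the longest lag, and put $m=\lceil\log^2n\rceil$. Let $V^+$ be the square of sites within distance $mk_H$ of $V$. Let $V^-$ consist of the sites at distance more than $m^2k_H$ from the complement of $V$. Write $\ell$ and $\bm J_n$ for the log-likelihood and information of the finite model on $V^+$. Its score is the sum of the site scores
\begin{equation}\label{site}
\bm s_i(\bm\theta;\bm y)=\nabla\log\pi_i(y_i)-\sum_j\nabla Q_{ij}\,\big[(\bm I-\bm Q)^{-1}\big]_{ji}.
\end{equation}
Extend the data by zeros to an array $\bm y^\circ$ on $V^+$, let $\tilde{\bm\theta}$ maximise $\ell(\cdot\,;\bm y^\circ)$, and put
\[
\check{\bm\theta}=\tilde{\bm\theta}-\big[\nabla^2\ell(\tilde{\bm\theta};\bm y^\circ)\big]^{-1}\sum_{i\in V^-}\bm s_i(\tilde{\bm\theta};\bm y^\circ).
\]

\begin{theorem}\label{th:win}
The vector $\bm J_n^{1/2}(\check{\bm\theta}-\bm\theta_0)$ converges in law to $\mathcal N(\bm0,\bm I)$, and $\check{\bm\theta}$ is asymptotically efficient among estimators based on the window.
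\end{theorem}

\section{Summary}\label{sec:sum}
The multilateral INAR equation has a unique solution with the autoregressive mean. This solution is easy to simulate, and on a finite network its likelihood has a closed form. With Poisson innovations the lattice model is identifiable, except for the reversal of a single lag under binomial thinning. Its parameters can be estimated efficiently from one realisation.

Our asymptotic results cover Poisson innovations, a fixed number of parameters and interior true values. In particular, they do not give a test of $\bm\rho=\bm0$. For a window of the infinite field we obtain an efficient estimator, but no closed form for the marginal likelihood. The margins $m$ and $m^2$ were chosen to simplify the proof, and we have not studied finite-sample performance.

\section*{Literature}
{\small
Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. \emph{J. R. Stat. Soc. B} 36, 192--236.

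Br\"and\'en, P. and J. Huh (2020). Lorentzian polynomials. \emph{Ann. Math.} 192, 821--891.

Chaumont, L. and R. Liu (2016). Coding multitype forests: application to the law of the total population of branching forests. \emph{Trans. Amer. Math. Soc.} 368, 2723--2747.

Ghodsi, A., M. Shitan and H. S. Bakouch (2012). A first-order spatial integer-valued autoregressive SINAR(1,1) model. \emph{Commun. Stat. Theory Methods} 41, 2773--2787.

Glaser, S. (2017). A review of spatial econometric models for count data. Hohenheim Discussion Paper 19-2017.

Glaser, S., R. C. Jung and K. Schweikert (2022). Spatial panel count data: modeling and forecasting of urban crimes. \emph{J. Spat. Econom.} 3.

Good, I. J. (1960). Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes. \emph{Proc. Camb. Phil. Soc.} 56, 367--380.

Guyon, X. (1982). Parameter estimation for a stationary process on a $d$-dimensional lattice. \emph{Biometrika} 69, 95--105.

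Ibragimov, I. A. and R. Z. Has'minskii (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.

Kaiser, M. S. and N. Cressie (1997). Modeling Poisson variables with positive spatial dependence. \emph{Stat. Probab. Lett.} 35, 423--432.

Karlis, D., A. Chutoo, N. Mamode Khan and V. Jowaheer (2024). The multilateral spatial integer-valued process of order 1. \emph{Stat. Neerl.} 78, 4--24.

Le Cam, L. and G. L. Yang (2000). \emph{Asymptotics in Statistics}. 2nd ed. Springer.

Lee, L.-F. (2004). Asymptotic distributions of quasi-maximum likelihood estimators for spatial autoregressive models. \emph{Econometrica} 72, 1899--1925.

Lu, Y. and W. Sun (2025). Linear type conditional specifications for multivariate count variables. arXiv:2502.20227.

Maletz, S., K. Fokianos and R. Fried (2024). Spatio-temporal count autoregression. arXiv:2404.02982.

Ord, K. (1975). Estimation methods for models of spatial interaction. \emph{J. Amer. Stat. Assoc.} 70, 120--126.

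Pfeifer, P. E. and S. J. Deutsch (1980). A three-stage iterative procedure for space-time modeling. \emph{Technometrics} 22, 35--47.

Silbernagel, A. and C. H. Wei\ss{} (2026). INARMA models for count random fields --- a survey. arXiv:2605.26888.

Whittle, P. (1954). On stationary processes in the plane. \emph{Biometrika} 41, 434--449.
}

\appendix
\renewcommand{\thesection}{S}
\setcounter{equation}{0}
\renewcommand{\theequation}{S-\arabic{equation}}
\section{Supplementary Material}

\subsection{Existence and Moments}\label{s:ex}
\begin{proof}[Proof of Theorem~\ref{th:ex} and of \eqref{cov}]
The map $\bm S$ is monotone. So the iterates increase, and by induction every solution dominates all of them. Put $\bm G^{[t]}=\bm Y^{[t+1]}-\bm Y^{[t]}$. Then $\bm G^{[0]}=\bm\varepsilon$, and $G_i^{[t+1]}$ is the sum of the $\xi_{ij,k}$ over all $j$ and $Y_j^{[t]}<k\le Y_j^{[t+1]}$. These variables were not used in the earlier steps. Given those steps, they are independent with their original laws. Hence the $\bm G^{[t]}$ are the generation sizes of the population described after the theorem, and $\E\bm G^{[t]}=\bm B^t\bm\delta$.

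The limit $\bm Y$ therefore has mean $\bm\mu$. If $\bm\mu$ is finite, each coordinate of the iterates is eventually constant, so $\bm Y$ solves \eqref{model}. A solution that dominates $\bm Y$ and has the same mean equals $\bm Y$ almost surely. In the lattice model $\mu_i=\delta\sum_t\alpha_\bullet^t$, and $\bm Y$ is a shift-equivariant function of an i.i.d.\ field. It is thus stationary and ergodic.

Split $b_{ij}\circ Y_j-b_{ij}Y_j$ according to the generation of the parents. This gives martingale differences that are conditionally independent for different pairs $(i,j)$. Consequently the variables
\begin{equation}\label{resid}
\varepsilon_i-\delta_i\qquad\text{and}\qquad b_{ij}\circ Y_j-b_{ij}Y_j
\end{equation}
are centred and mutually uncorrelated, with variances $\Var\varepsilon_i$ and $\mu_j\Var\xi_{ij,1}$. Those with first index $i$ add up to the $i$-th entry of $(\bm I-\bm B)(\bm Y-\bm\mu)$, and \eqref{cov} follows.
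\end{proof}

\subsection{The Likelihood Formula}
\begin{proof}[Proof of Theorem~\ref{th:lik}]
The case $\bm y=\bm0$ is clear. Otherwise, call the pairs $(j,k)$ with $k\le y_j$ individuals, and let $E=\{\bm S(\bm y)=\bm y\}$. On $E$, site $i$ has exactly $y_i$ \emph{slots}: $\varepsilon_i$ without an owner, and $\xi_{ij,k}$ owned by each individual $(j,k)$. At each site, match slots to individuals by an independent uniform bijection. The parent of an individual is the owner of its slot, if there is one. Let $F$ be the event that the parent relation has no cycle.

\emph{Step 1: $\P(\bm Y=\bm y)=\P(E\cap F)$.} Take independent uniform permutations $\sigma_i$ of $\{1,\dots,y_i\}$, and hand out the labels $\sigma_i(1),\sigma_i(2),\dots$ at site $i$ in this order. In the first round, serve the slots without an owner. In each later round, serve the slots owned by the individuals labelled in the previous round. When no new slots appear, serve the remaining ones. Each slot receives a uniformly chosen unused label, so the resulting matchings are independent and uniform.

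The event $F$ occurs exactly when the rounds reach every individual. The numbers reached after $t$ rounds form the iterate $\bm Y^{[t]}$ of the system in which $\xi_{ij,k}$ is replaced by $\xi_{ij,\sigma_j(k)}$ for $k\le y_j$. This replacement preserves $E$ and the joint law of all variables. Hence $E\cap F$ is the event that a copy of $\bm Y$ equals $\bm y$.

\emph{Step 2: averaging over the matchings.} Condition on $\bm\varepsilon$ and $\bm\xi$, within $E$. Let $\bm P$ be the block-diagonal permutation matrix from individuals to slots, and let $\bm O$ be the $0$--$1$ matrix from slots to owners. On $F$ the parent matrix $\bm P\bm O$ is nilpotent, and otherwise it has the eigenvalue one. By the Cauchy--Binet formula,
\[
\mathbf 1_F=\det(\bm I-\bm P\bm O)=\sum_{\#U=\#T}(-1)^{\#U}\det\bm P_{U,T}\,\det\bm O_{T,U}.
\]
A minor of order at least two of a uniform permutation matrix has mean zero, since exchanging two rows changes its sign. The same minor of the mean matrix is zero as well, because that matrix has rank one. The blocks of $\bm P$ are independent, so $\E\det\bm P_{U,T}=\det(\E\bm P)_{U,T}$ for all $U,T$. Thus $F$ has conditional probability $\det(\bm I-(\E\bm P)\bm O)$.

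The entry of $(\E\bm P)\bm O$ in row $(i,k')$ and column $(j,k)$ is $\xi_{ij,k}/y_i$, which does not depend on $k'$. The identity $\det(\bm I-\bm A\bm C)=\det(\bm I-\bm C\bm A)$ reduces the determinant to
\[
\det\Big(\bm I-\big((b_{ij}\circ y_j)/y_i\big)_{i,j:\;y_iy_j>0}\Big).
\]

\emph{Step 3.} Row $i$ of this matrix and the event $\{S_i(\bm y)=y_i\}$ involve only the variables of equation $i$. So $\P(E)=q(\bm y)$, and the rows are independent given $E$. The determinant is linear in each row, which gives \eqref{lik}.
\end{proof}

Formula \eqref{Q} follows from $\E[\xi f(\xi)]=bf(1)$ for a Bernoulli variable of mean $b$, and from $\E[\xi f(\xi)]=b\,\E f(\xi+1)$ for a Poisson variable. In \eqref{poi} the rows with $y_i=0$ do not matter, because the corresponding columns vanish.

\begin{proof}[Proof of Proposition~\ref{pr:conc}]
Let $A=\{i:y_i>0\}$ have $k\ge1$ elements, and put $\bm N=(w_{ij}y_j)_{i,j\in A}$. Up to a constant, the logarithm of \eqref{poi} is
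\[
-\sum_i\lambda_i+\sum_{i\in A}(y_i-1)\log\lambda_i+\log\det\big(\diag(\bm\lambda_A)-\rho\bm N\big),
\]
and $\bm\lambda$ is linear in $(\bm\delta,\rho)$. On the convex set $\{\bm d:d_i>\sum_jN_{ij}\}$, the determinant of $\diag(\bm d)-\bm N$ is the product of the positive pivots
\[
d_i-\bm N_{i,<i}\big(\diag(\bm d_{<i})-\bm N_{<i,<i}\big)^{-1}\bm N_{<i,i}.
\]
By the Neumann series, the subtracted term is a non-negative combination of monomials in the $1/d_j$, and these are convex in $\bm d$. So the pivots are concave, and so is their geometric mean $f(\bm d)$. Then $\rho f(\bm d/\rho)=\det(\diag(\bm d)-\rho\bm N)^{1/k}$ is concave in $(\bm d,\rho)$. Its logarithm is concave too, and the case $\rho=0$ follows by continuity.
\end{proof}

\subsection{Small Families and Identifiability}
From here on the innovations are Poisson, and the thinning is binomial ($\kappa=0$) or Poisson ($\kappa=1$). Let $\nu(\bm z)$ be the expected number of families with exactly $z_i$ members at each site $i$. The numbers of families with different compositions $\bm z$ are independent and Poisson. Put
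\[
a_i=\delta_i\prod_k\P(\xi_{ki,1}=0),\qquad u_{ij}=\frac{\P(\xi_{ij,1}=1)}{\delta_i\,\P(\xi_{ij,1}=0)},\qquad\bar\nu(\bm z)=\nu(\bm z)\prod_ia_i^{-z_i}.
\]
Then $b_{ij}=\chi(u_{ij}\delta_i)$, where $\chi(x)=x/(1+x)$ if $\kappa=0$ and $\chi(x)=x$ if $\kappa=1$. Hence
\begin{equation}\label{mean}
\mu_i=\delta_i+\sum_j\chi(u_{ij}\delta_i)\,\mu_j .
\end{equation}

\begin{lemma}\label{le:fam}
Let $\bm z$ be supported in a finite set $A$, and let the finite set $\bar A$ contain $A$ and all its neighbours. Then $\nu(\bm z)$ is a polynomial, depending only on $\bm z$, in the ratios
\[
\P(\bm Y=\bm z'\text{ on }\bar A)\,/\,\P(\bm Y=\bm 0\text{ on }\bar A),\qquad\bm z'\le\bm z .
\]
Furthermore, $\nu(\bm e_i)=a_i$ and, for $i\ne j$,
\begin{equation}\label{two}
\bar\nu(\bm e_i+\bm e_j)=u_{ij}+u_{ji},\qquad\bar\nu(2\bm e_i+\bm e_j)=u_{ij}u_{ji}+\kappa u_{ij}^2/2 .
\end{equation}
If $\kappa=0$, the sites $i,j,k$ are distinct and $i,k$ are not neighbours, then
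\begin{equation}\label{three}
\bar\nu(\bm e_i+\bm e_j+\bm e_k)=(u_{ij}+u_{ji})(u_{jk}+u_{kj})-u_{ji}u_{jk},\qquad
\bar\nu(2\bm e_i+\bm e_j+\bm e_k)=u_{ij}u_{ji}u_{kj}.
\end{equation}
\end{lemma}

\begin{proof}
A family that meets $A$ and avoids $\bar A\setminus A$ lies in $A$. So the generating function of the ratios, over $\bm z'$ supported in $A$, equals $\exp(\sum_{\bm z}\nu(\bm z)\bm t^{\bm z})$, with the sum over non-zero $\bm z$ supported in $A$. Taking the formal logarithm proves the first claim.

In the intensity of a family tree, each member at $i$ contributes a factor $a_i$, and each child at $i$ of a parent at $j$ contributes a factor $u_{ij}$. Two children of one parent at the same site contribute a further factor $\kappa/2$. For $2\bm e_i+\bm e_j$ the possible trees are the chain $i\to j\to i$ and a founder at $j$ with two children. For $\bm e_i+\bm e_j+\bm e_k$, all orientations of the path occur except the one that gives $j$ two parents. For $2\bm e_i+\bm e_j+\bm e_k$ with $\kappa=0$, one member at $i$ must be the parent of $j$, and the remaining two members must be children of $j$.
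\end{proof}

Note that for $\kappa=1$, formula \eqref{two} gives
\begin{equation}\label{square}
u_{ji}^2=\bar\nu(\bm e_i+\bm e_j)^2-2\bar\nu(2\bm e_i+\bm e_j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:id}]
Write $u_{ij}=v_{i-j}$. By Lemma~\ref{le:fam} the law of $\bm Y$ determines $\bar\nu$. The right side of \eqref{mean} is strictly increasing in $\delta$, so $\bm v$ and the mean determine $(\delta,\bm\alpha)$. Part (i) now follows from \eqref{square}.

For (ii), suppose that $\bm v\ne\tilde{\bm v}$ give the same law. By \eqref{two}, the unordered pairs $\{v_h,v_{-h}\}$ and $\{\tilde v_h,\tilde v_{-h}\}$ agree for all $h$. By \eqref{mean}, $\delta=\tilde\delta$. Let $H=\{h:v_h+v_{-h}>0\}$, and let $\phi$ be a real linear form that is injective on $\mathbb Z^d$. Put $H^+=\{h\in H:\phi(h)>0\}$, and let $g$ maximise $\phi$ on $H^+$. For $h\in H^+$ we have $g+h\notin H$. The first formula in \eqref{three}, with $(i,j,k)=(g,0,-h)$ and $(-g,0,h)$, therefore gives
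\begin{equation}\label{prod}
v_{-g}v_h=\tilde v_{-g}\tilde v_h,\qquad v_gv_{-h}=\tilde v_g\tilde v_{-h},\qquad h\in H^+ .
\end{equation}
If $v_g=\tilde v_g$, then also $v_{-g}=\tilde v_{-g}$. One of these two numbers is positive, so \eqref{prod} would force $\bm v=\tilde{\bm v}$. Thus $\tilde v_g=v_{-g}\ne v_g$. The second formula in \eqref{three}, with $(i,j,k)=(-g,0,g)$, gives $v_gv_{-g}(v_g-\tilde v_g)=0$, and hence $v_gv_{-g}=0$.

After exchanging the two parameters if necessary, we have $v_g=\tilde v_{-g}>0$ and $v_{-g}=\tilde v_g=0$. Now \eqref{prod} shows that $\bm v$ is supported on $H^+$ and that $\tilde{\bm v}$ is its reflection. In particular, under $\tilde{\bm v}$ a parent always has a larger value of $\phi$ than its child.

Suppose that $H^+$ contains some $h\ne g$. If $g-h\notin H$, take $\bm z=\bm e_0+\bm e_h+\bm e_g$. If $g-h\in H$, take $\bm z=\bm e_0+\bm e_h+2\bm e_g$. Under $\bm v$ we have $\nu(\bm z)>0$: the founder at $0$ has children at $h$ and $g$, and in the second case the member at $h$ has a child at $g$. Under $\tilde{\bm v}$ we have $\nu(\bm z)=0$, because in both cases two members would have no possible parent. This contradiction shows that $H^+=\{g\}$.

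Conversely, suppose that a single coefficient $\alpha$ is non-zero, at lag $g$ or at lag $-g$. In both cases the families are the segments of consecutive sites in direction $g$, and a segment with $k$ sites has intensity $\delta\alpha^{k-1}(1-\alpha)$. So the two laws coincide.
\end{proof}

\subsection{Three Bounds}
Assume (A1)--(A3). The constants $c,C>0$ may change from line to line, and they do not depend on $n$ or on $\bm\theta\in\Theta$. We enlarge $K$ so that $K\ge1/(1-r)$. Then $\|\bm R\|_1,\|\bm R\|_\infty\le K$ and $\mu_i\le C$.

\begin{lemma}\label{le:conc}
We have $\E_{\bm\theta}e^{cY_i}\le C$. For every $1$-Lipschitz function $f$ and $|t|\le c$,
\[
\E_{\bm\theta}\exp\big(t(f(\bm Y)-\E_{\bm\theta}f(\bm Y))\big)\le e^{Cnt^2},\qquad\Var_{\bm\theta}f(\bm Y)\le Cn .
\]
\end{lemma}

\begin{proof}
Let $\eta=1/(2K)$. The matrix $\bm R_\eta=(\bm I-(1+\eta)\bm B)^{-1}=\sum_{k\ge0}(\eta\bm R\bm B)^k\bm R$ is non-negative. Both of its norms are at most $2K$, because $\bm0\le\bm R\bm B\le\bm R$ entrywise. Let $\bm t$ have entries in $[0,c]$, and put $\bm h=\bm R_\eta'\bm t$. For small $c$ we have $e^{h_i}-1\le(1+\eta)h_i$, and so
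\[
t_j+\sum_ib_{ij}(e^{h_i}-1)\le h_j .
\]
Both thinnings satisfy $\E e^{h\xi_{ij,1}}\le\exp(b_{ij}(e^h-1))$. By induction on the number of generations, the composition $\bm z$ of a family founded at $j$ satisfies $\E e^{\bm t'\bm z}\le e^{h_j}$.

Write $\bm Y=\sum_j\bm X_j$, where $\bm X_j$ counts all families founded at $j$. The $\bm X_j$ are independent, and $\E e^{\bm t'\bm X_j}\le e^{Ch_j}$. The choice $\bm t=c\bm e_i$ proves the first claim. The choice $\bm t=(c,\dots,c)'$ gives $\E e^{c\|\bm X_j\|_1}\le C$.

Now reveal $\bm X_1,\dots,\bm X_n$ in turn. The $j$-th increment of the Doob martingale of $f(\bm Y)$ is bounded in absolute value by $\|\bm X_j\|_1+\E\|\bm X_j\|_1$. Its conditional variance is thus at most $C$, and its conditional moment generating function is at most $1+Ct^2$ for small $|t|$.
\end{proof}

For $m\ge2$, let $M$ denote any quantity of the form $Cm^C$.

\begin{lemma}\label{le:der}
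Let $\bm\theta\in\Theta$ and $\bm y\in\{0,\dots,m\}^n$.
\begin{enumerate}
\item[(i)] The $\bm\theta$-derivatives of orders $1$ to $3$ of $\log\pi_i(y_i)$ are bounded by $M$. Those of orders $0$ to $3$ of $Q_{ij}$ are bounded by $M\bar w_{ij}$. Moreover, $\|\bm Q\|_\infty\le1-c/m$.
\item[(ii)] The $\bm\theta$-derivatives of orders $1$ to $3$ of $\ell(\bm\theta;\bm y)$ are $M$-Lipschitz on $\{0,\dots,m\}^n$ and bounded by $nM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $i$. If $T$ is the sum of $\varepsilon_i$ and an independent count, then
\[
\delta_i\P(T=k-1)=\E[\varepsilon_i;\,T=k]\le k\,\P(T=k).
\]
Deleting a Bernoulli summand of mean at most $r$ multiplies any point probability by at most $1/(1-r)$. Hence, if we delete boundedly many Bernoulli summands from $S_i(\bm y)$ and lower the argument $y_i$ by a bounded amount, the resulting point probability is at most $M\pi_i(y_i)$.

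The derivative of $\P(T=k)$ in the mean of one summand is $\P(T^-=k-1)-\P(T^-=k)$. Here $T^-=T$ for a Poisson summand, and $T^-$ omits the summand if it is Bernoulli. The means $b_{ij}$ are linear in $\bm\theta$, with $b_{ij},|\nabla b_{ij}|\le\bar w_{ij}$, and $\sum_jy_j\bar w_{ij}\le Lm$. The chain rule and \eqref{Q} give the first two bounds.

For $k=y_i\ge1$ we have
\[
k\pi_i(k)=\delta_i\pi_i(k-1)+\sum_jy_jb_{ij}\pi_i^{(j)}(k-1)\le\Big(\delta_i+\frac m{1-r}\Big)\pi_i(k-1).
\]
Therefore $1-\sum_jQ_{ij}=\delta_i\pi_i(k-1)/(k\pi_i(k))\ge c/m$.

(ii) Replace $\bm y$ by $\bm y+\bm e_j\in\{0,\dots,m\}^n$. For $i\ne j$ this adds one summand to $S_i$. Give that summand the mean $tb_{ij}$, $0\le t\le1$. Differentiation in $t$ works as in (i) and produces a factor $b_{ij}$. So the derivatives of $\log\pi_i(y_i)$ change by at most $M\bar w_{ij}$. For $k\ne j$, the entry $Q_{ik}$ and its derivatives change by at most $M\bar w_{ij}\bar w_{ik}$. The entry $Q_{ij}$ and all terms with $i=j$ are controlled directly by (i).

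Since $\sum_i\bar w_{ij}\le C$, the derivatives of $\log q$ change by at most $M$. Likewise, the change $\bm D$ in $\bm Q$ and the derivatives of $\bm D$ have absolute entries summing to at most $M$. Now
\[
\log\det(\bm I-\bm Q-\bm D)-\log\det(\bm I-\bm Q)=-\int_0^1\tr\big[(\bm I-\bm Q-t\bm D)^{-1}\bm D\big]\,dt .
\]
By (i), the inverse and its derivatives up to order three have $\|\cdot\|_\infty$-norm at most $M$. The inequality $|\tr(\bm A\bm D)|\le\|\bm A\|_\infty\sum_{i,k}|D_{ik}|$ gives the Lipschitz bound. The last claim follows because $\ell(\bm\theta;\bm0)=-\sum_i\delta_i$ and $\|\bm y\|_1\le nm$.
\end{proof}

\begin{lemma}\label{le:sep}
For each $\bm\theta\in\Theta$ there is a $1$-Lipschitz function $f$ with
\[
\E_{\bm\theta}f(\bm Y)-\E_{\bm\theta_0}f(\bm Y)\ge cn|\bm\theta-\bm\theta_0| .
\]
For fixed $n$, it can be chosen from a finite set that does not depend on $\bm\theta$.
\end{lemma}

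\begin{proof}
Let $\Delta$ denote the value at $\bm\theta$ minus the value at $\bm\theta_0$.

Under (A3)(a), the vector $(\bm I-\bm B(\bm\theta))\Delta\bm\mu=\Delta\bm\delta+(\Delta\bm B)\bm\mu_0$ has squared length at least $cn|\Delta\bm\theta|^2$. Its entries are bounded by $C|\Delta\bm\theta|$. So its $\ell^1$-norm is at least $cn|\Delta\bm\theta|$, and hence $\|\Delta\bm\mu\|_1\ge cn|\Delta\bm\theta|$. Take $f(\bm y)=\sum_i\operatorname{sign}(\Delta\mu_i)y_i$.

Under (A3)(b), let $\mathcal E$ be the collection of events $\{\bm Y=\bm z\text{ on }\bar A\}$. Here $A$ is a connected set of at most three sites, $\bar A$ is $A$ with its neighbours, and $\bm z$ is supported in $A$ with $\|\bm z\|_1\le4$. Each site is involved in boundedly many of these events. So, for small $c$,
\[
f=c\sum_i\operatorname{sign}(\Delta\mu_i)y_i+c\sum_{E\in\mathcal E}\operatorname{sign}(\Delta\P(E))\mathbf 1_E
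\]
is $1$-Lipschitz. Its mean differs by $cT$, where $T=\|\Delta\bm\mu\|_1+\sum_{E\in\mathcal E}|\Delta\P(E)|$. Let $T_i$ be the part of $T$ coming from sites and events that lie within graph distance four of $i$. Then $\sum_iT_i\le CT$.

The number of families meeting $\bar A$ is Poisson with mean at most $\sum_{k\in\bar A}\mu_k$, so $\P(\bm Y=\bm 0\text{ on }\bar A)\ge c$. Also $c\le a_k\le C$ and $u_{jk}\le C$. By Lemma~\ref{le:fam}, $|\Delta\bar\nu(\bm z)|\le CT_i$ whenever $\bm z$ is as above and $i\in A$. At $\bm\theta_0$ we have $u_{jk}\ge c$ whenever $\bar w_{jk}>0$.

We claim that $|\Delta u_{ij}|\le CT_i$ for $i\in V^*$ and $\bar w_{ij}>0$. For $\kappa=1$ this follows from \eqref{square}. For $\kappa=0$ and $\bar w_{ji}=0$ it follows from the first formula in \eqref{two}. Otherwise, let $k$ be the third site in the definition of $V^*$. If $k$ is a mutual neighbour of $j$, then
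\[
\bar\nu(2\bm e_k+\bm e_j+\bm e_i)=\bar\nu(2\bm e_k+\bm e_j)\,u_{ij},
\]
and the first factor on the right is at least $c$ at $\bm\theta_0$. This bounds $\Delta u_{ij}$. If $k$ is a mutual neighbour of $i$, the same argument bounds $\Delta u_{ji}$, and we use \eqref{two} again.

The right side of \eqref{mean} has slope at least one in $\delta_i$. So the claim gives $|\Delta\delta_i|\le CT_i$, and then $|\Delta b_{ij}|\le CT_i$. By (A3)(b), the squares of these differences, summed over $i\in V^*$ and all $j$, total at least $cn|\Delta\bm\theta|^2$. Each difference is at most $C|\Delta\bm\theta|$. Hence $T\ge cn|\Delta\bm\theta|$.
\end{proof}

\subsection{Asymptotic Properties of the Estimators}
Let $m=\lceil\log^2n\rceil$, so that $M$ is at most a power of $\log n$. By Lemma~\ref{le:conc}, $\P_{\bm\theta}(\max_iY_i>m)$ decays faster than any power of $n$, uniformly on $\Theta$. Lemmas~\ref{le:conc} and~\ref{le:der}, the latter applied with $\max(2,\max_iy_i)$ in place of $m$, justify differentiating sums over $\bm y$ twice. Thus the score is centred, and its covariance $\bm J_n(\bm\theta)$ equals $-\E_{\bm\theta}\nabla^2\ell(\bm\theta)$.

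\begin{proof}[Proof of Theorem~\ref{th:mle}]
\emph{Step 1: the information.} The event $\{\bm Y=\bm y\}$ is a finite union of outcomes of the variables $\varepsilon_i$ and $\xi_{ij,k}$, $k\le y_j$. Vary the parameter in equation $i$ only. Differentiating the probabilities of these outcomes, and comparing with \eqref{lik}, shows that the site score \eqref{site} equals $\E[\bm U_i\mid\bm Y]$, where
\[
\bm U_i=(\varepsilon_i-\delta_i)\frac{\nabla\delta_i}{\delta_i}+\sum_{j:\,\bar w_{ij}>0}(b_{ij}\circ Y_j-b_{ij}Y_j)\frac{\nabla b_{ij}}{\Var\xi_{ij,1}} .
\]
In a fixed neighbourhood of $\bm\theta_0$ we have $\Var\xi_{ij,1}\ge c\bar w_{ij}$. The variables \eqref{resid} are uncorrelated, so for every set $A$ of sites and every $\bm\theta$ in this neighbourhood,
\begin{equation}\label{part}
\E_{\bm\theta}\Big|\sum_{i\in A}\bm s_i(\bm\theta;\bm Y)\Big|^2\le C\,\#A .
\end{equation}
In particular, the eigenvalues of $\bm J_n(\bm\theta)$ are at most $Cn$.

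For the lower bound, apply Lemma~\ref{le:sep} at $\bm\theta_0+t\bm v$ with $|\bm v|=1$. Let $t\downarrow0$ along a sequence on which $f$ does not change. By Lemma~\ref{le:conc},
\[
cn\le\Cov\big(f(\bm Y),\bm v'\nabla\ell(\bm\theta_0)\big)\le(Cn\,\bm v'\bm J_n\bm v)^{1/2}.
\]
Hence $\bm v'\bm J_n\bm v\ge cn$.

\emph{Step 2: the Hessian.} Let $F(\bm y)$ be an entry of $\nabla^2\ell(\bm\theta;\bm y)$, and let $\bm y\wedge m$ be the coordinatewise minimum. The function $F(\bm y\wedge m)$ is $M$-Lipschitz by Lemma~\ref{le:der}. So its variance under $\P_{\bm\theta}$ is at most $nM$. Since $|F(\bm y)|\le Cn(2+\max_iy_i)^C$, the tail bound gives $\E_{\bm\theta}|F(\bm Y)-F(\bm Y\wedge m)|\to0$. The third derivatives of $\ell$ are at most $nM$ when $\max_iY_i\le m$. It follows that, for each fixed $k$ and uniformly for $\bm\theta$ near $\bm\theta_0$,
\begin{equation}\label{hess}
\sup_{|\bm\theta'-\bm\theta|\le m^k/\sqrt n}\big\|\nabla^2\ell(\bm\theta')+\bm J_n(\bm\theta)\big\|_\infty=O_P(\sqrt n\,M)\qquad\text{under }\P_{\bm\theta}.
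\end{equation}
Taylor's formula now gives \eqref{lan}.

\emph{Step 3: normality of the score.} We use a contiguity argument in the manner of Le Cam and Yang (2000). Let $\bm\theta_n=\bm\theta_0+\bm J_n^{-1/2}\bm u$ and $\Lambda_n=\exp(\ell(\bm\theta_n)-\ell(\bm\theta_0))$. Expand $\ell$ around $\bm\theta_n$, and use \eqref{part} and \eqref{hess} at $\bm\theta_n$. This shows that $\Lambda_n$ is tight under $\P_{\bm\theta_n}$. All laws have full support, so
\[
\E_{\bm\theta_0}[\Lambda_n;\,\Lambda_n>t]=\P_{\bm\theta_n}(\Lambda_n>t).
\]
Thus $\Lambda_n$ is uniformly integrable under $\P_{\bm\theta_0}$, with mean one. The sequence $\bm Z_n$ is tight. By \eqref{lan}, each of its limit points $\bm Z$ satisfies $\E\exp(\bm u'\bm Z-|\bm u|^2/2)=1$ for all $\bm u$. Hence $\bm Z$ is standard normal.

\emph{Step 4: the global maximum.} We bound the Hellinger affinity, as in Ibragimov and Has'minskii (1981). Take $f$ from Lemma~\ref{le:sep}, and let $t$ be a small multiple of $|\bm\theta-\bm\theta_0|$. By the Cauchy--Schwarz inequality and Lemma~\ref{le:conc},
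\[
\E_{\bm\theta_0}e^{(\ell(\bm\theta)-\ell(\bm\theta_0))/2}\le\big(\E_{\bm\theta}e^{-tf}\,\E_{\bm\theta_0}e^{tf}\big)^{1/2}\le e^{-cn|\bm\theta-\bm\theta_0|^2}.
\]
So $\ell(\bm\theta)-\ell(\bm\theta_0)$ exceeds $m-1-cn|\bm\theta-\bm\theta_0|^2$ with probability at most $e^{-(m-1)/2}$. Apply this to an $n^{-2}$-net of $\Theta$, which has polynomially many points. Between these points, use the gradient bound $nM$. With probability tending to one,
\begin{equation}\label{glob}
\ell(\bm\theta)-\ell(\bm\theta_0)\le m-cn|\bm\theta-\bm\theta_0|^2\qquad\text{for all }\bm\theta\in\Theta .
\end{equation}
On this event $|\hat{\bm\theta}-\bm\theta_0|\le m/\sqrt n$ for large $n$, so $\hat{\bm\theta}$ is interior and $\nabla\ell(\hat{\bm\theta})=\bm0$. The remaining claims follow from \eqref{hess}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:pseudo}]
Let $\partial$ be the derivative in the intercept, so that $\partial\delta_i\ge c$. We first show that $\partial Q_{ij}\le0$, where we may assume $y_iy_j>0$. For Poisson thinning, $Q_{ij}=b_{ij}y_j/\lambda_i$ and this is clear. For binomial thinning put $k=y_i$ and $\pi=\pi_i^{(j)}$. Then
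\[
Q_{ij}=\frac{b_{ij}y_j/k}{b_{ij}+(1-b_{ij})\,\pi(k)/\pi(k-1)} .
\]
The derivative of $\log(\pi(k)/\pi(k-1))$ in $\delta_i$ is $\pi(k-1)/\pi(k)-\pi(k-2)/\pi(k-1)$. It is non-negative, because a convolution of Poisson and Bernoulli laws is log-concave. So $\partial Q_{ij}\le0$ in both cases, and
\[
\partial\log q=\partial\ell+\sum_{i,j}\partial Q_{ij}\big[(\bm I-\bm Q)^{-1}\big]_{ji}\le\partial\ell+\sum_{i,j}Q_{ji}\,\partial Q_{ij}.
\]

Let $T$ count the pairs of mutual neighbours that both have the count one while all their other neighbours have the count zero. For such a pair $Q_{ij}=o_{ij}/(\delta_i+o_{ij})$, where $o_{ij}=\delta_iu_{ij}$ depends only on $\bm\rho$. So the pair contributes at most $-c$ to the last sum at $\bm\theta_0$. Each pair of mutual neighbours is counted with probability at least $a_ia_j\P(\bm Y=\bm 0\text{ on }\bar A)\ge c$, where $A=\{i,j\}$. Also, $T$ is $C$-Lipschitz. By Lemma~\ref{le:conc} and \eqref{part}, $\partial\log q\le-cn$ at $\bm\theta_0$ with probability tending to one.

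The factor $\pi_i(y_i)$ involves only $i$ and its neighbours. By Lemma~\ref{le:der}(i), the second derivatives of $\log q$ are therefore bounded on $\Theta$ by $C\sum_i(2+Y_i)^C=O_P(n)$. A consistent maximiser would be interior with probability tending to one. At that point we would have $0=\partial\log q\le-cn+o_P(n)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:win}]
The finite model on $V^+$ satisfies (A1) and (A2), with one shift matrix for each lag. To check (A3)(b), let $h\in H$, and let $g\in H$ maximise the inner product with $h$. Then $i+h+g$ is a mutual neighbour of $i+h$, differs from $i$, and is not a neighbour of $i$. So $V^*$ contains all sites at distance more than $2k_H$ from the boundary. Each of these contributes $|\bm\beta|^2+|\bm\rho|^2$ to the sum in (A3)(b). Thus Theorem~\ref{th:mle} applies on $V^+$, which has $n(1+o(1))$ sites.

Remove from the infinite population all individuals outside $V^+$, together with their descendants. The remaining counts $\bm Y^+$ follow the finite model. A removed individual in $V$ belongs to generation $m$ or later. Hence
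\begin{equation}\label{couple}
\P_{\bm\theta}(\bm Y^+\ne\bm Y\text{ on }V)\le n\delta\alpha_\bullet^m/(1-\alpha_\bullet)\to0
\end{equation}
uniformly on $\Theta$. We work on the event that the two fields agree on $V$ and that $\max_iY_i^+\le m$.

On this event $\|\bm y^\circ-\bm Y^+\|_1\le\sqrt n\,M$. By Lemma~\ref{le:der}, the first and second derivatives of $\ell(\cdot\,;\bm y^\circ)$ and $\ell(\cdot\,;\bm Y^+)$ differ by at most $\sqrt n\,M$. With \eqref{glob} we obtain
\[
0\le m-cn|\tilde{\bm\theta}-\bm\theta_0|^2+\sqrt n\,M|\tilde{\bm\theta}-\bm\theta_0| .
\]
So $|\tilde{\bm\theta}-\bm\theta_0|\le M/\sqrt n$ with probability tending to one.

Expand $(\bm I-\bm Q)^{-1}=\sum_t\bm Q^t$ in \eqref{site}. For $i\in V^-$, the terms with $t<m^2$ depend only on the counts in $V$. The other terms add up to at most $M(1-c/m)^{m^2}$, which decays faster than any power of $n$. The set $V^+\setminus V^-$ has at most $\sqrt n\,M$ sites. By \eqref{part},
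\[
\sum_{i\in V^-}\bm s_i(\bm\theta_0;\bm y^\circ)=\nabla\ell(\bm\theta_0;\bm Y^+)+o_P(\sqrt n).
\]
Each $\nabla\bm s_i$ is bounded by $M$, by Lemma~\ref{le:der}(i). Therefore, by \eqref{hess}, both $\sum_{i\in V^-}\nabla\bm s_i(\bm\theta;\bm y^\circ)$ and $\nabla^2\ell(\bm\theta;\bm y^\circ)$ equal $-\bm J_n+O_P(\sqrt n\,M)$, uniformly on the segment from $\bm\theta_0$ to $\tilde{\bm\theta}$. Inserting this in the definition of $\check{\bm\theta}$ gives
\[
\check{\bm\theta}-\bm\theta_0=\bm J_n^{-1}\nabla\ell(\bm\theta_0;\bm Y^+)+o_P(n^{-1/2}).
\]
Thus $\check{\bm\theta}$ is asymptotically equivalent to the efficient estimator based on all of $\bm Y^+$. By \eqref{couple}, any estimator based on the window agrees with a function of $\bm Y^+$ with probability tending to one, uniformly on $\Theta$. It is therefore subject to the same efficiency bound, which $\check{\bm\theta}$ attains.
\end{proof}

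\end{document}
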